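# A short proof of the direct limit theorem for diffeomorphism groups and test function groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glöckner proved that $\operatorname{Diff}_c(M)$ and $C_c^\infty(M,H)$ are the direct limits of their subgroups with fixed compact support as topological groups and as Lie groups, but not as topological spaces or smooth manifolds. We give an elementary proof that treats both groups at once. The positive half rests on a locality property of $a^{-1}b$, and the negative half on one explicit function. The proof also removes a regularity hypothesis on $H$.

## 1. The theorem and earlier proofs

Lie groups are modelled on Hausdorff locally convex spaces, which need not be complete. Smoothness is meant in the Michal–Bastiani sense. Thus a continuous map $h$ is $C^{k+1}$ if and only if its directional derivative $dh(x,y)$ exists everywhere and is $C^k$ in $(x,y)$.

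Let $M$ be a $\sigma$-compact finite-dimensional manifold, and let $G$ be one of the following Lie groups.

- **(D)** $G=\operatorname{Diff}_c(M)$, where $M$ is smooth.
- **(T)** $G=C_c^r(M,H)$, where $0\le r\le\infty$, $M$ is a $C^r$-manifold and $H$ is any real or complex Lie group.

Elements of $G$ are maps $M\to N$, with $N=M$ in case (D) and $N=H$ in case (T). Let $e$ be the identity of $G$. For compact $K\subseteq M$, let $G_K$ be the Lie group of those elements that agree with $e$ outside $K$.

**Theorem.**

**(a)** *A homomorphism from $G$ to a topological group is continuous if it is continuous on every $G_K$.*

**(b)** *A homomorphism from $G$ to a Lie group is smooth if it is smooth on every $G_K$. If $H$ and the target are complex, the same holds with "holomorphic" in place of "smooth".*

**(c)** *Let $M$ be smooth, non-compact and of positive dimension. In case (T), let $r=\infty$ and let $H$ be non-discrete. Then some function $F\colon G\to\mathbb R$ is smooth on every $G_K$ but discontinuous at $e$. If $H$ is complex, some $F\colon G\to\mathbb C$ is holomorphic on every $G_K$ but discontinuous at $e$.*

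Since $G$ is the directed union of the $G_K$, parts (a) and (b) say that $G=\varinjlim G_K$ as a topological group and as a Lie group. Part (c) shows that this fails for topological spaces and for $C^k$-manifolds, $0\le k\le\infty$.

This is the main result of [1]: the table in its introduction, in the full generality of Propositions 5.3, 5.4, 7.3 and 7.6. (Proposition 7.3 asks for values in $C_c^\infty(M,\mathbb R)$. For this, multiply $F$ by a nonzero test function.)

### Earlier proofs

Glöckner [1] deduces (a) from two smooth fragmentation lemmas, one for each group. Their proofs use Lie group structures on weak direct products, embeddings of section spaces into locally convex direct sums, and a differentiability theorem for nonlinear maps between such sums.

Banakh, Mine, Sakai and Yagasaki [4, 5] later gave a topological approach to (a), for diffeomorphisms and for continuous maps, with the Whitney topology. Banakh and Yagasaki [6, Proposition 1] give a streamlined version for $\operatorname{Diff}_c(M)$. These proofs split $M$ into even and odd shells and construct local sections into small box products. For diffeomorphisms they use the Palais–Cerf bundle theorem.

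Part (b) is deduced from (a) in [1, Theorem 2.6]. A proof without fragmentation is given in [3], but only for regular target groups.

The failure for topological spaces goes back to Tatsuuma, Shimomura and Hirai [7] and to Yamasaki [8]. In case (D), the proof of (c) in [1] combines Yamasaki's theorem, bump functions from convenient calculus, nuclearity and a localization lemma. In case (T) it uses a separate construction from [2] and assumes that the model space of $H$ has smooth bump functions.

### What is new

For (a), we use the telescoping product from [1], where it is adapted from Haller and Teichmann [9]. We observe that each factor depends only on the restriction of the given element to one compact set, and that this alone finishes the proof. We need no smooth fragmentation map, direct sums, box products, shell decomposition or bundle theorem.

For (c), we define one function on all of $G$ and evaluate it by Taylor's formula. It is modelled on the folklore discontinuous quadratic form $\sum_n u(n)u^{(n)}(0)$ on $C_c^\infty(\mathbb R)$. No infinite-dimensional bump functions occur, so $H$ can be any non-discrete Lie group. For $r=\infty$ this also settles the complex case left open in [1, Remark 7.9].

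For (b), the derivative formula is Glöckner's. We only replace the results he cites to pass from $C^1$ to $C^\infty$ by the usual induction.

No lemma of [1] is used. We rely only on the definition of the Lie group structures, basic calculus, partitions of unity and the Hahn–Banach theorem.

## 2. The standard chart

We recall how the Lie group structures are defined; see [10, 11].

In case (D), let $E$ be the space of compactly supported smooth vector fields, and let $\varepsilon$ be the exponential map of a Riemannian metric on $M$. In case (T), let $E=C_c^r(M,T_1H)$. Let $\varepsilon$ be the inverse of a $T_1H$-valued chart of $H$, with $\varepsilon(0)=1$ and $T_0\varepsilon=\mathrm{id}$.

Let $E_K\subseteq E$ consist of the elements vanishing outside $K$, with the usual $C^\infty$- or $C^r$-topology. The space $E$ has the locally convex direct limit topology:

$$\text{a convex set } O\subseteq E \text{ is a 0-neighbourhood iff each } O\cap E_K \text{ is one in } E_K. \tag{1}$$

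Hence a linear map from $E$ to a locally convex space is continuous if it is continuous on each $E_K$. Also, $E$ induces the given topology on $E_K$.

There are a convex open 0-neighbourhood $V\subseteq E$, an open set $U\subseteq G$, and a diffeomorphism

$$\psi\colon V\to U,\qquad \psi(X)(p)=\varepsilon(X(p)),\qquad \psi(0)=e. \tag{2}$$

It restricts to an inverse chart $V\cap E_K\to U\cap G_K$ of $G_K$. In particular, the inclusion $G_K\to G$ is smooth and is a topological embedding.

## 3. Proof of (a)

**Locality.** *If $a,b\in G$ agree outside a compact set $K$, then $a^{-1}b$ lies in $G_K$ and is determined by $a|_K$ and $b|_K$.*

In case (T) this is clear. In case (D), the bijection $a^{-1}b$ fixes every point outside $K$, so it preserves $K$. It sends $p\in K$ to the unique $q\in K$ with $a(q)=b(p)$.

Now let $f\colon G\to L$ be a homomorphism to a topological group that is continuous on each $G_K$. Given an identity neighbourhood $W_0\subseteq L$, choose identity neighbourhoods $W_n$ with $W_nW_n\subseteq W_{n-1}$. Then $W_1\cdots W_m\subseteq W_0$ for all $m$.

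Take a partition of unity $(\chi_n)_{n\ge1}$ on $M$ whose supports $K_n$ are compact and form a locally finite family. It is smooth in case (D) and $C^r$ in case (T). Put $s_0=0$ and $s_n=\chi_1+\dots+\chi_n$. Multiplication by $s_n$ is continuous on each $E_K$, hence on $E$. Therefore

$$D_n=\{X\in E: s_{n-1}X\in V,\ s_nX\in V\}$$

is a convex open 0-neighbourhood. Since $G$ is a topological group, the map

$$g_n\colon D_n\to G,\qquad g_n(X)=\psi(s_{n-1}X)^{-1}\,\psi(s_nX)$$

is continuous, and $g_n(0)=e$. By (2) and locality, $g_n(X)$ lies in $G_{K_n}$ and depends only on $X|_{K_n}$.

As $f$ is continuous on $G_{K_n}$, there is a convex open 0-neighbourhood $O_n\subseteq D_n$ with $f(g_n(O_n))\subseteq W_n$. Let $Z_n=\{X\in E:X|_{K_n}=0\}$. Because $g_n(X)$ depends only on $X|_{K_n}$, we still have

$$f(g_n(X))\in W_n\qquad\text{for all } X\in D_n\cap(O_n+Z_n).$$

Consider the convex set

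$$O=\bigcap_{n\ge1}\bigl(D_n\cap(O_n+Z_n)\bigr).$$

Fix a compact set $K$. For all large $n$, the set $K_n$ misses $K$ and $s_{n-1}=s_n=1$ on $K$. For these $n$ we have $E_K\subseteq Z_n$ and $D_n\cap E_K=V\cap E_K$. So $O\cap E_K$ is a finite intersection of open 0-neighbourhoods in $E_K$. By (1), $O$ is a 0-neighbourhood in $E$.

For $X\in O$, choose $m$ with $s_mX=X$. Then $X\in V$, and telescoping gives $\psi(X)=g_1(X)\cdots g_m(X)$. Hence

$$f(\psi(X))\in W_1\cdots W_m\subseteq W_0.$$

Thus $f$ is continuous at $e$, and so everywhere. ∎

## 4. Proof of (b)

The argument costs nothing extra in the generality of [1, Theorem 2.6]. Let a Lie group $G$ be a directed union of Lie groups $G_i$, all inclusions being smooth homomorphisms. Suppose its model space $E=\bigcup E_i$ is the locally convex direct limit of the model spaces $E_i$ of the $G_i$.

We say that $G$ has a *direct limit chart* if it has an inverse chart $\psi\colon V\to U$, with $\psi(0)=e$, such that $V$ is an increasing union of open 0-neighbourhoods $V_i\subseteq E_i$ and each $\psi|_{V_i}$ is an inverse chart of $G_i$. The map (2) is an example. So (b) follows from (a) and the next lemma.

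**Lemma.** *Let $G=\bigcup G_i$ have a direct limit chart. If a continuous homomorphism $f\colon G\to L$ to a Lie group is smooth on each $G_i$, then it is smooth. The same holds for complex Lie groups and holomorphic maps.*

*Proof.* Use $\psi$ to identify $T_eG=E$ and $T_eG_i=E_i$. The maps $T_e(f|_{G_i})$ are compatible, so they define a continuous linear map $\theta\colon E\to T_1L$. Put $h=f\circ\psi$.

For $x\in V$ and $y\in E$, consider the curve $\gamma(t)=\psi(x)^{-1}\psi(x+ty)$. Since $G$ is a Lie group, $\omega(x,y)=\gamma'(0)$ defines a smooth map $V\times E\to E$.

Choose $i$ with $x\in V_i$ and $y\in E_i$. For small $t$, $\gamma$ is a smooth curve in $G_i$, and $h(x+ty)=h(x)f(\gamma(t))$. Hence

$$\frac{d}{dt}\Big|_{t=0}h(x+ty)=h(x)\cdot\theta(\omega(x,y)),$$

where the dot denotes the smooth left action of $L$ on $TL$.

If $h$ is $C^k$, the right side is $C^k$ in $(x,y)$, so $h$ is $C^{k+1}$. As $h$ is continuous, it is smooth by induction. By translation, $f$ is smooth everywhere. In the complex case, take $t\in\mathbb C$. ∎

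## 5. Proof of (c)

### The function

Choose a locally finite sequence $B_0,B_1,\dots$ of pairwise disjoint closed coordinate balls in $M$. Identify each with the closed unit ball in $\mathbb R^d$. For $|t|<1$, let $c_m(t)=(t,0,\dots,0)\in B_m$.

We choose $Y$ and a smooth 1-form $\alpha$ on $N$ such that

$$\alpha\bigl(Y(c_m(0))\bigr)=1\qquad\text{for all } m. \tag{3}$$

In case (D), $Y$ is a smooth vector field on $M$, not compactly supported. Condition (3) can be met because the points $c_m(0)$ form a closed discrete set. In case (T), $Y$ is a nonzero constant map $M\to T_1H$, and $\alpha$ is a left-invariant form supplied by Hahn–Banach.

The map $(X,p)\mapsto X(p)$ is smooth on $E\times M$, since it is linear in $X$ and all its derivatives in $p$ are jointly continuous. By (2) and translation, evaluation $G\times M\to N$ is smooth. Therefore

$$w_m(g,t)=\alpha\bigl((g\circ c_m)'(t)\bigr)-\alpha\bigl((e\circ c_m)'(t)\bigr)$$

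is smooth on $G\times(-1,1)$. It vanishes if $g=e$ on $B_m$. Define

$$F(g)=\sum_{n\ge1} w_n(g,0)\;\partial_t^{\,n}w_0(g,0).$$

On $G_K$, only the finitely many terms with $B_n\cap K\ne\emptyset$ can be nonzero. So $F$ is defined on $G$ and smooth on each $G_K$. Moreover $F(e)=0$.

### A Taylor expansion

Let $g=\psi(uY)$, where $u\in C_c^\infty(M,\mathbb R)$ and $uY\in V$. We claim that for $k\ge0$ and $\lambda\in\mathbb R$,

$$u(c_m(t))=\frac{\lambda\,t^{k+1}}{(k+1)!}\ \text{ near } t=0\quad\Longrightarrow\quad \partial_t^{\,k}w_m(g,0)=\lambda. \tag{4}$$

Put $\sigma(t,z)=\varepsilon\bigl(zY(c_m(t))\bigr)$ for $(t,z)$ near $0\in\mathbb R^2$, and write $\sigma^*\alpha=P\,dt+Q\,dz$. By (3), $Q(0,0)=1$. With $z(t)=u(c_m(t))$, we have $g(c_m(t))=\sigma(t,z(t))$ and $e(c_m(t))=\sigma(t,0)$. Thus

$$w_m(g,t)=P(t,z(t))-P(t,0)+Q(t,z(t))\,z'(t)=\frac{\lambda\,t^k}{k!}+\mathcal O(t^{k+1}),$$

which proves (4).

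### Discontinuity

Let $O\subseteq V$ be any convex 0-neighbourhood. We find $g\in\psi(O)$ with $F(g)=1$.

The linear map $u\mapsto uY$ is continuous. So there is $n\ge1$ such that $uY\in\frac12O$ for all smooth $u$ supported in $B_0$ with sufficiently small $C^n$-norm.

Let $\beta$ be a smooth function on $\mathbb R^d$, supported in the open unit ball and equal to 1 near 0. For $\lambda>0$ and $0<\delta\le1$, define

$$v(x)=\lambda\,x_1\,\beta(x)\ \text{ on } B_n,\qquad u(x)=\frac{x_1^{\,n+1}}{\lambda\,(n+1)!}\,\beta(x/\delta)\ \text{ on } B_0,$$

and extend both functions by zero.

First fix $\lambda$ so small that $vY\in\frac12O$. Now $u(x)$ is $\delta^{n+1}$ times a fixed test function of $x/\delta$, so its $C^n$-norm is $\mathcal O(\delta)$. Fix $\delta$ so small that $uY\in\frac12O$.

Then $g=\psi((u+v)Y)$ lies in $\psi(O)$ and equals $e$ outside $B_0\cup B_n$. Only the $n$-th term of $F(g)$ survives, and (4) gives

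$$F(g)=w_n(g,0)\;\partial_t^{\,n}w_0(g,0)=\lambda\cdot\lambda^{-1}=1.$$

Hence $F$ is discontinuous at $e$.

### The complex case

If $H$ is complex, take $\alpha$ complex linear. Evaluation is holomorphic in $g$. Differentiating in $t$ preserves complex linearity of the differential in $g$, because mixed derivatives commute. So every term of $F$ is holomorphic, and the rest of the proof is unchanged. ∎

This completes the proof of the theorem.

## Appendix: reduction to the model space

Besides the lemma of Section 4, the paper [1] contains a second general reduction theorem, its Theorem 3.3. We did not need it. For completeness, here is a condensed form of its localization argument.

**Proposition.** *Let a real Lie group $G=\bigcup G_i$ have a direct limit chart. Then $G=\varinjlim G_i$ as a topological space if and only if $E=\varinjlim E_i$ as a topological space. The same holds for $C^k$-manifolds, provided every 0-neighbourhood of $E$ contains the support of a $C^k$-function $\beta\colon E\to[0,1]$ equal to 1 near 0.*

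*Proof.* In the topological case put $k=0$; continuous seminorms then provide the functions $\beta$.

Call a map on an open subset of $G$ or $E$ *stepwise $C^k$* if it is $C^k$ on the part of its domain in each $G_i$ or $E_i$. On $V$ it suffices to test this on the sets $V_j$, because the open sets $V_j\cap E_i$ with $j\ge i$ cover $V\cap E_i$. Likewise, on $U$ it suffices to test on the sets $\psi(V_j)$. So $\psi$ matches the stepwise $C^k$ maps on $V$ with those on $U$.

We show that both direct limit properties are equivalent to the following condition:

$(*)$ Every stepwise $C^k$ map $h$ on $V$ is $C^k$ near 0.

By translation in $G$ and in $E$, condition $(*)$ implies both properties.

Conversely, choose a convex 0-neighbourhood $C\subseteq V$, an identity neighbourhood $A\subseteq\psi(C)$ that is closed in $G$, and $\beta$ with support $S\subseteq\psi^{-1}(A)$. The map $x\mapsto h(\beta(x)x)$ is stepwise $C^k$ on $V$. It equals $h$ near 0 and equals $h(0)$ outside $S$. Now $S$ is closed in $E$ and $\psi(S)$ is closed in $G$. So this map extends by the constant $h(0)$ to a stepwise $C^k$ map on $E$ and, via $\psi$, to one on $G$. Hence either direct limit property implies $(*)$. ∎
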